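\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\vspace{2mm}\noindent{\bf Step #1.}}

\begin{document}
\begin{center}
{\bf {\LARGE Junior factorizations and crepant resolutions of quotient singularities}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We prove that if $\C^n/G$, with $G\subset SL_n(\C)$ finite, has a crepant resolution, then every element of $G$ has a factorization into junior elements which is compatible with the monomial valuations and whose Hurwitz class is invariant under the centralizer. This strengthens Yamagishi's theorem that junior elements generate $G$. As an application we show that if, in addition, $\C^n/G$ is smooth in codimension two, then $G$ is abelian modulo a product of groups from a list of five, which act in dimensions six and ten. We construct projective crepant resolutions for four of the five.
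\end{abstract}

\section{Introduction}\label{1}

Let $V$ be a finite dimensional complex vector space and $G\subset SL(V)$ a finite subgroup. The McKay correspondence describes a crepant resolution of $V/G$ in terms of $G$, but from dimension four on such a resolution need not exist. What does its existence say about the group?

For symplectic groups, Verbitsky \cite{V} showed that $G$ must be generated by {\em bireflections}, that is, by elements whose fixed space has codimension two. Yamagishi \cite[Thm.~1.1]{Y} extended this to all $G$: the group must be generated by junior elements. For abelian groups there is a finer condition, the Hilbert basis criterion of Dais, Henk and Ziegler \cite{DHZ}. It says that the vector of exponents of any element is a sum of vectors of exponents of junior elements.

Our main result contains all three. The valuations $v_g$ and Hurwitz equivalence are defined in section \ref{2}. Resolutions are not assumed to be projective.

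\begin{thm}\label{main}
Assume that $V/G$ has a crepant resolution. Then every $g\in G$ is a product $g=g_1\cdots g_k$ of junior elements with the following properties.
\begin{enumerate}
\item[(1)] Each $g_i$ fixes $V^g$ pointwise.
\item[(2)] $v_{g_1}(f)+\dots+v_{g_k}(f)\le v_g(f)$ for every semi-invariant $f\in\C[V]$ of $\langle g_1,\dots,g_k\rangle$.
\item[(3)] If $h\in G$ commutes with $g$, then $(hg_1h^{-1},\dots,hg_kh^{-1})$ is Hurwitz equivalent to $(g_1,\dots,g_k)$.
\end{enumerate}
\end{thm}

The theorem has a strong consequence when $G$ contains no bireflection, that is, when $V/G$ is smooth in codimension two. One might expect that only abelian groups then admit crepant resolutions. This is true up to a short list. Let $U=\C^2$, let $\widetilde T,\widetilde O,\widetilde I\subset SL(U)$ be the binary tetrahedral, octahedral and icosahedral groups, and let $\mu_r$ be the group of scalars of order dividing $r$. We call the following pairs {\em exceptional}:
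$$(\mu_6\widetilde T,U^{\oplus3}),\quad(\mu_6\widetilde O,U^{\oplus3}),\quad(\mu_6\widetilde I,U^{\oplus3}),\quad(\mu_{10}\widetilde I,U^{\oplus5}),\quad(\mu_{30}\widetilde I,U^{\oplus2}\oplus U^\sigma).$$
Here $\sigma$ is the Galois conjugation which raises $60$-th roots of unity to the $13$-th power.

\begin{thm}\label{classify}
Assume that $V/G$ is smooth in codimension two and has a crepant resolution. Then there are a $G$-stable decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_l$, $l\ge0$, and a subgroup $P_1\times\dots\times P_l\subset G$ containing $[G,G]$, such that $P_i$ acts trivially on $V_j$ for $j\ne i$ and each $(P_i,V_i)$ is exceptional. Every irreducible summand of $V$ has dimension at most two.
\end{thm}

In particular $G$ is abelian if $\dim V\le5$ or if $24$ does not divide $|G|$. The exceptions cannot be removed.

\begin{thm}\label{exist}
The quotient singularities of the first four exceptional pairs have projective crepant resolutions.
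\end{thm}

We do not decide whether the fifth pair has a crepant resolution, so the list is sharp up to at most one entry.

The closest earlier results to Theorem \ref{classify} are the following. Guralnick and Tiep \cite[Thm.~1.4]{GT} proved that a finite irreducible linear group of degree at least $11$ which is generated by elements of age at most one contains a bireflection. Gachet \cite{Ga} used Yamagishi's theorem to study groups which act on abelian varieties freely in codimension two. Our proof of Theorem \ref{classify} uses \cite{GT} and the tables of \cite{HM}, and therefore depends on the classification of finite simple groups. The other two theorems do not.

Section \ref{2} fixes notation, and Theorem \ref{main} is proved in section \ref{3}. In section \ref{4} we bound the dimension of irreducible summands. Section \ref{5} treats sums of two-dimensional representations, and section \ref{6} completes the proof of Theorem \ref{classify}. The resolutions are constructed in section \ref{7}.

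\section{Ages, valuations and exceptional divisors}\label{2}

Put $n=\dim V$ and $\ep(a)=\exp(2\pi\sqrt{-1}a)$, and fix a $G$-invariant Hermitian metric. Write $g\in G$ as $\mathrm{diag}(\ep(a_1),\dots,\ep(a_n))$ in coordinates $x_1,\dots,x_n$, with $0\le a_j<1$. The $a_j$ are the {\em exponents} of $g$, their sum is $\age(g)$, and $g$ is {\em junior} if its age is one. Let $v_g$ be the monomial valuation with $v_g(x_j)=a_j$. We will use the Chen--Ruan inequality $\age(gh)\le\age(g)+\age(h)$, see \cite[Thm.~2.3]{GT}.

\begin{dfn}
Two tuples in $G^k$ are {\bf Hurwitz equivalent} if they are connected by moves $(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i)$ on adjacent entries and by their inverses.
\end{dfn}

These moves preserve the product, the subgroup $H$ generated by the tuple, and the multiset of $H$-conjugacy classes of the entries.

Until section \ref{7} it is enough to have a resolution near the origin. So a {\em crepant resolution} means a proper bimeromorphic map $X\to B/G$, where $B\subset V$ is a ball around $0$ and $X$ is a complex manifold on which $dx_1\wedge\dots\wedge dx_n$ induces a holomorphic form without zeros. Such a map is an isomorphism over $B^0/G$, where $B^0$ is the locus on which $G$ acts freely. We write $X\setminus E=B^0/G$. The covering $B^0\to X\setminus E$ has a bounded multivalued inverse $\lambda$.

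A {\em parabolic subgroup} $P\subset G$ is the stabilizer of a vector, or equivalently the pointwise stabilizer of a subspace. Write $V=V^P\oplus V_P$. Near a general point of $V^P$, the quotient $V/G$ is isomorphic to $V^P\times V_P/P$. Restricting $X$ to a general fibre over $V^P$, we see that $V_P/P$ has a crepant resolution as well.

The next lemma is a local form of the correspondence of Ito and Reid \cite{IR}.

\begin{lem}\label{local}
Let $D=\{t=0\}$ be a coordinate hyperplane in a polydisc of a smooth modification of $X$, and suppose that its complement lies over $X\setminus E$. Let $g$ be the monodromy of a branch of $\lambda$ around $D$. Then the volume form vanishes along $D$ to order at least $\age(g)-1$. If the polydisc lies in $X$ and $D\subset E$, then $g$ is junior, and $f\circ\lambda$ has order $v_g(f)$ along $D$ for every $f\in\C[V]$.
\end{lem}

{\em Proof.} In eigencoordinates of $g$ we have $\lambda=(t^{a_1}\phi_1,\dots,t^{a_n}\phi_n)$ with single-valued $\phi_j$. They are holomorphic, because $\lambda$ is bounded and $a_j<1$. The Jacobian of $\lambda$ is thus $t^{\age(g)-1}$ times a holomorphic function.

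On $X$ the Jacobian is a unit, so $\age(g)\le1$. If $g=1$, then $\lambda$ is a local isomorphism which maps $D$ into $B\setminus B^0$. This is impossible, as $B\setminus B^0$ has codimension at least two. Hence $g$ is junior. It follows that the map $(t^{a_j}\phi_j|_{t=0})_j$ also has nonzero Jacobian. So the part of $f$ of lowest weight does not vanish identically on it.
\qed

\section{Factorization into junior elements}\label{3}

We use the arcs which Denef and Loeser \cite{DL} attach to elements of $G$. Since $X$ is smooth, they can be moved into general position.

\vspace{3mm}
{\em Proof of Theorem \ref{main}.} Diagonalize $g$ and put $t^ac=(t^{a_1}c_1,\dots,t^{a_n}c_n)$. We consider those $c\in V$ whose component $c^0$ in $V^g$ lies in $B$. For small $t$, the image of $t^ac$ in $B/G$ depends holomorphically on $(c,t)$. Its lift $\gamma_c(t)\in X$ is meromorphic, hence holomorphic outside a set of codimension two. So there is a connected dense open set $\Omega$ of such $c$, the complement of an analytic subset, with these properties:
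\begin{itemize}
\item near $\Omega\times\{0\}$ the lift is holomorphic, and $\gamma_c(t)\notin E$ for $t\neq0$;
\item the stabilizer of $c^0$ fixes $V^g$ pointwise;
\item $\Omega$ is stable under the centralizer of $g$.
\end{itemize}

Fix $c\in\Omega$ and restrict $\gamma_c$ to a small disc $|t|\le\rho$ which is mapped into a coordinate ball of $X$. Call a holomorphic disc $\gamma'$ sufficiently close to $\gamma_c$ {\em good} if it meets $E$ only at points where $E$ is a smooth divisor, and meets it transversally there. By Sard's theorem a general small translate of $\gamma_c$ is good.

Let a good disc $\gamma'$ meet $E$ at $t_1,\dots,t_k$. At the base point $\rho$ choose the branch of $\lambda\circ\gamma'$ close to $\rho^ac$. Its monodromy along the boundary is $g$. A standard system of loops around the $t_i$ therefore gives $g=g_1\cdots g_k$, and the $g_i$ are junior by Lemma \ref{local}. They stabilize $c^0$, because the disc lies over a small neighbourhood of the image of $c^0$. This proves (1).

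Another system of loops gives a Hurwitz equivalent tuple. Two good discs $\gamma',\gamma''$ belong to the family $(1-s)\gamma'+s\gamma''$, $|s|<2$. Its boundaries avoid $E$, so the members which are not good form a proper analytic, hence discrete, set of parameters. Thus $\gamma'$ and $\gamma''$ are joined by a path of good discs, and the Hurwitz class depends only on $c$. It is locally constant in $c$, hence constant on $\Omega$. If $h$ commutes with $g$, then $\gamma_{hc}=\gamma_c$, while the chosen branch of $\lambda$ is multiplied by $h$. So the class of $hc$ is the $h$-conjugate of the class of $c$. This proves (3).

Finally let $f\neq 0$ be a semi-invariant of $H=\langle g_1,\dots,g_k\rangle$. Replacing it by a power, we may assume that it is invariant. The left side of (2) depends only on the Hurwitz class. Choose $c\in\Omega$ such that $f(t^ac)$ has order exactly $v_g(f)$ at $0$, and choose $\rho$ so small that it has no other zero in the disc. The function $f\circ\lambda\circ\gamma'$ is single-valued and bounded, hence holomorphic. By Rouch\'e's theorem it has $v_g(f)$ zeros. By Lemma \ref{local} it vanishes at $t_i$ to order at least $v_{g_i}(f)$. This proves (2).
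\qed

\vspace{3mm}
We call $g_1,\dots,g_k$ the {\em junior factors} of $g$. The two corollaries below assume that $V/G$ has a crepant resolution.

\begin{cor}\label{add}
Let $W\subset V$ be stable under the group $H$ generated by the junior factors of $g$.\\
(a) The sum of the smallest exponents of the $g_i|_W$ is at most the smallest exponent of $g|_W$.\\
(b) If $H$ acts on $W$ through an abelian group, then on each common eigenline in $W$ the exponents of the $g_i$ add up to the exponent of $g$.
\end{cor}

{\em Proof.} For (a), apply (2) to $\prod_{h\in H}\xi\circ h$, where $\xi$ is a general linear form vanishing on $W^\perp$. For (b), apply (a) to the eigenline, and note that the two sides lie in $[0,1)$ and agree modulo $\Z$.
\qed

\vspace{3mm}
For abelian $G$, part (b) is the Hilbert basis criterion. Property (3) gives a condition of a different kind.

\begin{cor}
Let $\widehat G\to G$ be a central extension. Call $g\in G$ regular if a lift of $g$ commutes with the lifts of all elements of its centralizer. If all junior elements are regular, then all elements are regular.
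\end{cor}

{\em Proof.} The junior elements can be lifted compatibly with conjugation. The product of the lifts of a tuple then depends only on its Hurwitz class. Now apply (3).
\qed

\vspace{3mm}
{\bf Remark.}\;We always have $k\ge\age(g)$, with equality for abelian $G$. Equality cannot be required in general. The reflection group $G_4$ of \cite{ST}, acting on $U\oplus U^*$, has a crepant resolution \cite{B,LS}. All its junior elements have order three, so the element $-1$ of age two is not a product of two of them. Also, the conditions of Theorem \ref{main} are not sufficient, even for abelian groups \cite{DHZ,FZ}.

\section{Irreducible summands of groups without bireflections}\label{4}

In sections \ref{4}--\ref{6} we assume that $G$ contains no bireflection and that $V/G$ has a crepant resolution. Parabolic subgroups inherit both assumptions. Note that a junior element which has age one on an invariant subspace acts trivially on its orthogonal complement.

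\begin{lem}\label{blocks}
(a) Suppose that $G$ permutes the summands of a direct sum decomposition of a subspace of $V$. Then a junior element either stabilizes all summands, or exchanges two lines and stabilizes the others.\\
(b) Abelian normal subgroups of $G$ are central. In particular $g$ is central if $[g,G]$ is central.\\
(c) If $G$ acts monomially on $V$, then $G$ is abelian.
\end{lem}

{\em Proof.} (a) On a cycle of $l$ summands of dimension $d$, the eigenvalues form $d$ cosets of $\mu_l$. They contribute at least $d(l-1)/2$ to the age, and in case of equality exactly $d(l-1)$ of them differ from $1$. So the sum of $d(l-1)$ over all cycles is at most two, and it equals two only for a bireflection.

(b) Apply (a) to the isotypic components of an abelian normal subgroup $A$. For $g$ junior and $a\in A$, the commutator $[g,a]$ acts trivially on all but two lines, so it is trivial. Junior elements generate $G$, so $A$ is central. For the second claim take $A=\langle g,Z(G)\rangle$.

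(c) The diagonal subgroup is central by (b), so a junior element $h$ has central square by (a). On each irreducible summand its exponents therefore lie in a set $\{a,a+\frac12\}$ with $a<\frac12$. Suppose that $h$ is not central. As $h$ is not a bireflection, exactly one of its exponents is $\ge\frac12$. So $h$ is a reflection times an operator commuting with $G$. Then a nontrivial commutator $[h,g]$ is a bireflection, a contradiction.
\qed

\begin{prop}\label{primitive}
Let $W$ be a primitive irreducible summand of $V$, and let $K$ be the image of $G$ in $GL(W)$. If the stabilizers in $K$ of nonzero vectors are abelian, then $\dim W\le2$.
\end{prop}

{\em Proof.} Suppose that $\dim W\ge3$. Call $y\in K$ {\em small} if $y\ne1$ and $y$ is the image of a junior element. We start with two observations.

($\alpha$) If $x\in K$ has eigenvalue $1$, then $x$ is a product of commuting small elements which fix $W^x$ and whose exponents add up to those of $x$. This follows from Theorem \ref{main}(1) and Corollary \ref{add}(b).

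($\beta$) A small element $y$ is not conjugate in $GL(W)$ to its inverse. Otherwise its age is half the rank of $y-1$. Rank two would give a bireflection in $G$. In rank one, any two $K$-conjugates of $y$ have a common fixed vector and so commute, which contradicts primitivity.

\step{1} Let $N$ be a normal subgroup of $K$, or a component (a subnormal quasi-simple subgroup). By primitivity $W=W_1\otimes W_2$, where $N$ acts irreducibly on $W_1$ and trivially on $W_2$. Suppose that $1\ne x\in N$ has eigenvalue $1$, and let $y$ be a small factor of $x$. Then $y$ normalizes $N$; for a component this holds because $y$ commutes with the noncentral element $x$. So $y=y_1\otimes y_2$. As $y$ is trivial on $W_1^x\otimes W_2$, we may take $y_2=1$.

It follows that {\em $W_1$ is not self-dual}. Indeed, $y_1$ would rescale the $N$-invariant bilinear form and fix the nondegenerate subspace $W_1^x$. It would thus preserve the form, against ($\beta$).

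\step{2} {\em Every component $N$ is $SL_2(5)$, with $\dim W_1=2$.} By a theorem of Zassenhaus \cite{Z}, this is the only nontrivial perfect irreducible group in which no nontrivial element has eigenvalue $1$. In any other case Step 1 applies. The $N$-conjugates of $y_1$ then generate an irreducible group containing $N$. If $\dim W_1\ge11$, this group contains a bireflection by \cite[Thm.~1.4]{GT}. Its commutator with a suitable element of $N$ is a nonscalar element of $N$ whose fixed space has codimension at most four. Two noncommuting conjugates of it have a common fixed vector, which is excluded.

So $W_1$ is not self-dual and has dimension at most $10$. By \cite{HM} and \cite{Atl}, $N/Z(N)$ is one of the following groups, with the possible dimensions in brackets:
\begin{align*}
&L_2(7)\,[3,4],\quad L_2(11)\,[5,6],\quad L_2(19)\,[9,10],\quad A_6\,[3,6,9],\quad A_7\,[4,6,10],\quad M_{11}\,[10],\\
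&U_3(3)\,[7],\quad U_4(2)\,[4,5,10],\quad U_4(3)\,[6],\quad L_3(4)\,[6,8,10],\quad M_{12}\,[10],\quad M_{22}\,[10].
\end{align*}
The facts about these groups used below can be read off from \cite{Atl}.

In dimension four, $N$ has a nonabelian subgroup of order $21$, or one of order $27$ and exponent $3$. It acts as the sum of a three-dimensional representation of determinant one and a character. So it fixes a vector, which is excluded.

In the other cases of the first row, take $x$ of order $3$ for the first three groups and of order $5$ for the last three. It has eigenvalue $1$, and its centralizer in $\mathrm{Aut}(N/Z(N))$ is a cyclic group inverted by some $w\in N$. The element $w$ inverts $x$, whose order is prime to $|Z(N)|$. For a small factor $y$ of $x$, the element $ywyw^{-1}$ centralizes $N$ and fixes $W^x$. Hence it is trivial, against ($\beta$).

For $L_3(4)$ in dimension eight, $N$ contains the scalar $\sqrt{-1}$. An element $x$ of order $3$ has eigenvalue $1$. Inside the preimage of a subgroup $A_5$ it is inverted by some $w$ with $w^2=\pm1$. A multiple of $w$ by a power of $\sqrt{-1}$ fixes a vector of $W^x$, which is excluded.

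In all remaining cases $N$ has a noncentral involution of positive trace. Two noncommuting conjugates of it have a common fixed vector, which is again excluded.

\step{3} {\em A minimal nonscalar normal subgroup $N$ which is solvable is the quaternion group $Q_8$.} By primitivity and minimality, $N$ is a $p$-group of class two with scalar centre, $M=N/Z(N)$ is an irreducible symplectic $\mathbb{F}_pK$-module, and $N=[N,K]$. The map $x\mapsto x^p$ (for $p=2$, the map $x\mapsto x^4$) is a $K$-invariant homomorphism from $N$ to the scalars, so it is trivial. If $N\not\cong Q_8$, then $N$ has a nonscalar element of order $p$.

Let $x\in NZ(K)$ be any nonscalar element of order $p$, and let $W(j)$ be its $\ep(j/p)$-eigenspace. Choose $u\in N$ with $uW(j)=W(j+1)$, and a small factor $y$ of $x$. The element $c=u^{-1}yuy^{-1}\in N$ commutes with $x$. Moreover $c|_{W(0)}$ is conjugate to $y|_{W(1)}$, whose exponents lie in $[0,1/p]$ by ($\alpha$). If $c\notin\langle x\rangle Z(K)$, the spectrum of $c|_{W(0)}$ is stable under $\mu_p$. This forces $p=2$ and $y^2=1$, against ($\beta$). So $c\in\langle x\rangle Z(K)$. Since $y|_{W(j+1)}$ is conjugate to $cy|_{W(j)}$, the element $y$ is scalar on every $W(j)$.

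Let $p$ be odd. Then $y$ acts on $W(j)$ by $\ep(\phi(j)/p)$ for a polynomial $\phi$ over $\mathbb{F}_p$ of degree at most two, and the degree is exactly two by ($\beta$). So $y$ acts on $M$ as a transvection with centre $x$.
\begin{itemize}
\item If $p\ge7$, then $\age(y)\ge(p-1)^2/4p>1$, because $\phi$ takes each value at most twice. This is impossible.
\item If $p=5$, the values of $\phi$ add up to $0$ modulo $5$. Hence $\dim W=5$, and the junior element over $y$ acts trivially on $W^\perp$. As $x$ varies, these elements generate a subgroup of $G\cap SL(W)$ which maps onto $Sp(M)=SL_2(5)$ with kernel a $5$-group. An involution in it inverts some $x$, so it permutes the five eigenlines of $x$ as a double transposition. Having determinant one, it is a bireflection.
\item If $p=3$, the group generated by $\ep(1/3)$, $x$ and $y$ contains the element $r_x$ which is $\ep(1/3)$ on $W(1)$ and trivial on $W(0)\oplus W(2)$. For noncommuting $x,x'$, the elements $r_x,r_{x'}$ induce noncommuting transvections, yet have a common fixed vector.
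\end{itemize}

So $p=2$. By ($\alpha$) and ($\beta$), the element $y=y_x$ acts on $W(1)$ by $\sqrt{-1}$, and $y_xy_{-x}=\sqrt{-1}\in K$. If $\dim M\ge4$, choose anticommuting involutions $x',x''\in NZ(K)$ which commute with $x$. Then $y_xy_{x'}y_{xx'}^{-1}$ is trivial on $W(0)$ and equals $x'$ on $W(1)$, and likewise for $x''$. This gives a nonabelian stabilizer. If $\dim M=2$, then $NZ(K)$ contains a unique subgroup $Q_8$, and $N=[N,K]$ equals it.

\step{4} A normal subgroup of $K$ cannot be a central product of two or more groups $Q_8$ or $SL_2(5)$ as above. Indeed $W_1$ would be self-dual, and a product of elements of order four from two factors has eigenvalue $1$, against Step 1. Hence a minimal nonscalar normal subgroup $N$ is $Q_8$ or $SL_2(5)$, and its centralizer is scalar. So $K/NZ(K)$ embeds in $S_3$ and has a normal series with cyclic factors. As $W$ is isotypic for every normal subgroup, Clifford theory shows that $W$ is irreducible for $N$. Thus $\dim W=2$, a contradiction.
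\qed

\begin{lem}\label{imprimitive}
If all primitive irreducible summands of $V$ have dimension at most two, then all irreducible summands are primitive.
\end{lem}

{\em Proof.} Write $V=V'\oplus V''$, where $V''$ is the sum of the primitive two-dimensional summands. By Lemma \ref{blocks}(a), $G$ acts monomially on $V'$. The pointwise stabilizer of $V''$ is therefore abelian, hence central. So an element which is scalar on each summand of $V''$ is central.

Suppose that a junior element $h$ exchanges two lines in an irreducible summand of $V'$. Its age on $V''$ is at most $\frac12$. On a summand of $V''$ its projective order $e$ is at most five, and its age there is at least $1/e$ if $e>1$. No odd power of $h$ is central, so $e$ is even on some summand $U_1$. If $e=2$, or if $e=4$ on two summands, then all these estimates are equalities, and $h$ or $h^2$ is a bireflection. So $e=4$ on $U_1$, and $e\in\{1,5\}$ on the other summands. Then $h^{10}$ is diagonal on $V'$, and $U_1$ is the only summand of $V''$ on which it is not scalar. Its commutator with a suitable conjugate is a bireflection, a contradiction.
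\qed

\section{Sums of two-dimensional representations}\label{5}

We first exclude two pairs by looking more closely at the arcs $\gamma_c$. If $U_1\cong U_2$ are two-dimensional summands, we write $\delta$ for the determinant on $U_1\oplus U_2$. It is a semi-invariant, and $v_g(\delta)=\age(g|_{U_1})$.

\begin{lem}\label{two}
The pairs $(G_4,U^{\oplus3})$ and $(\mu_{10}\widetilde I,U^{\oplus2}\oplus U^\sigma)$ have no crepant resolution. Here $G_4\subset GL(U)$ is generated by reflections with exponents $(0,\frac13)$.
\end{lem}

{\em Proof.} On the third summand $G$ acts as a reflection group with basic invariants $p_2,p_3$ of degrees $4,6$, respectively $20,30$. They can be normalized so that $\Delta=4p_2^3+27p_3^2$ is the third, respectively fifth, power of the product of the equations of the reflecting lines \cite{ST}. The group acts freely on $\{\Delta\ne0\}$.

Let $g$ be the central element which acts on the three summands with exponents $\frac12(1,1,1)$, respectively $\frac1{10}(7,7,1)$. Its age is three, and $p_2,p_3$ have weights $2,3$ for the action $c\mapsto t^ac$.

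Suppose that $X$ exists. The contraction of the volume form with the vector field of this action is holomorphic on $X$, by the computation in Lemma \ref{local}. So the vector field lifts to $X$, and so does the action for $0<|t|\le1$. Linearize it at the fixed point $\gamma_c(0)$. The weights are nonnegative integers, because the arcs $\gamma_c$ fill an open set, and they add up to $\age(g)=3$. The weight of a homogeneous function is its order on a general $\gamma_c$.

We claim that there is a function $\ell$ of weight one such that $\ell^3$ divides $\Delta$ and $p_2$ does not vanish identically on $\{\ell=0\}$.

In the first case every junior element has $v(\delta)=\frac13$ and $v(\Delta)=1$. By (2) and subadditivity of age, $g$ has exactly three junior factors. So the equation of $E$ has weight three. The remaining factor of $\Delta$ is the cube of the equation $\ell$ of the divisor given by the reflecting lines.

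In the second case the junior classes are those of $s=\frac15(0,1;0,1;0,3)$, of $s^2$, and of $\frac1{10}(1,1;1,1;3,3)$. By Corollary \ref{add}(a) the last one is not a factor of $g$. Let $k_1,k_2$ be the numbers of factors in the first two classes. Then $k_1+k_2\ge3$, and $\delta$ and $\Delta$ give
$$k_1+2k_2\le7,\qquad k_1+2k_2\equiv7\pmod5,\qquad 3k_1+k_2\le6.$$
Hence $k_1=1$. Take for $\ell$ the equation of the part of $E$ with monodromy $s$. This proves the claim, since $v_s(\Delta)=3$ and $v_s(p_2)=0$.

Now fix general values of the coordinates of weight zero. On $\ell=0$ we have $p_2=-3u^2$ and $p_3=2u^3$ with $u\neq0$ of weight one. So the positive weights are $1,1,1$. The substitution $T\mapsto T+u$ turns $T^3+p_2T+p_3$ into $T^3+3uT^2+\ell bT+\ell Q$, with $b$ linear and $Q$ quadratic. Its discriminant is divisible by $\ell^3$. Reduction modulo $\ell^2$ gives $Q=\ell b'$, and then reduction modulo $\ell^3$ gives $b^2\equiv12ub'\pmod\ell$. So $b$ and $b'$ are linear combinations of $\ell$ and $u$, and $\Delta$ is a form in $\ell$ and $u$ alone.

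As the coordinates of weight zero vary, the lines $\ell=u=0$ sweep out a submanifold of codimension two. Blow it up. A small loop around the exceptional divisor is homotopic in $\{\Delta\ne0\}$ to an orbit of the circle, so its monodromy is $g$. The volume form vanishes along this divisor to order one. This contradicts Lemma \ref{local}, as $\age(g)=3$.
\qed

\begin{prop}\label{minimal}
Suppose that $G$ is nonabelian, that the stabilizers of nonzero vectors are abelian, and that all irreducible summands are primitive of dimension at most two. Then $(G,V)$ is exceptional.
\end{prop}

{\em Proof.} By Lemma \ref{blocks}(b), an element which is scalar on one summand lies in the centre $Z$. So $V=U_1\oplus\dots\oplus U_m$ with $\dim U_j=2$ and $m\ge2$, and $\Gamma=G/Z\in\{A_4,S_4,A_5\}$ acts faithfully on each $\PP(U_j)$. The Schur multiplier of $\Gamma$ has order two. Hence $[G,G]$ is $Q_8$, $\widetilde T$ or $\widetilde I$, it acts faithfully on each $U_j$, and $-1\in G$.

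Let $z_j$ be the order of the image of $Z$ in $GL(U_j)$. For $g\in G$ let $e(g)$ be its order in $\Gamma$, and let $a_j\le b_j$ be its exponents on $U_j$. If $g$ is not central, then $b_j-a_j\ge1/e(g)$. So a noncentral junior element has $e(g)\ge m$, and in case of equality its exponents are $(0,1/m)$ on every $U_j$. In particular $m\le5$, and no junior element has $e=2$.

Let $q\in G$ lie over an involution which is not a square in $\Gamma$. Its eigenlines have stabilizers of order two in $\Gamma$, so $q$ has no eigenvalue $1$ by Theorem \ref{main}(1). It follows that $4\nmid z_j$ if $\Gamma\ne S_4$. It also follows that for given $j$ we can choose $q$ with $a_j(q)=1/2z_j$.

For $e\ge3$ consider the product of the equations of the $d_e$ lines in $U_j$ whose stabilizer in $\Gamma$ has order $e$. For this semi-invariant and the junior factors $g_i$ of $q$, property (2) gives
\begin{equation}\label{key}
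\sum_{i:\,e(g_i)=e}\bigl((d_e-1)a_j(g_i)+b_j(g_i)\bigr)\le\frac{d_e}{2z_j}.
\end{equation}
We need the values $d_3=8$ for $A_4$, $d_4=6$ for $S_4$, and $d_3=20$, $d_5=12$ for $A_5$.

\step{1} {\em $(m,\Gamma)\ne(4,S_4)$.} Otherwise a noncentral junior element $s$ has exponents $(0,\frac14)$ on every $U_j$. Its product with a suitable conjugate is the scalar $\sqrt{-1}$. A transposition is not a product of fewer than three $4$-cycles, so (\ref{key}) gives $z_j=4$.

A central junior element $c$ would thus act on the summands by $\frac14(1,1,0,0)$, up to order. The junior factors of $c^{-1}s$ fix a line in every $U_j$. So they are noncentral and have the same exponents on all $U_j$. But $c^{-1}s$ has exponents $(0,\frac34)$ on $U_1$ and $(0,\frac14)$ on $U_3$, against Corollary \ref{add}(b).

Hence all junior elements are noncentral. If we identify the $U_j$ as $[G,G]$-modules, each junior element acts in the same way on all of them, so the $U_j$ are isomorphic. Applying (2) to $\delta$, we see that $\sqrt{-1}$ has two junior factors $g_1,g_2$. They commute, so their Hurwitz class has at most two members. But $g_1$ has at least six conjugates, which contradicts (3).

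\step{2} {\em $Z$ acts faithfully on each $U_j$, and its order is $z=2r$ with $r$ odd.} If the first claim fails, then by (1) there is a central junior element which is trivial on some $U_j$. Its exponents on the summands add up to $\frac12$, so it has even order. Some power of it acts as $-1$ on $w$ summands and trivially on the others. Neither this power nor its negative is a bireflection, so $2\le w\le m-2$. Thus $\Gamma=A_5$, and after changing the sign we may assume $w=2$. A junior factor of this involution is central, and has two nontrivial eigenvalues with product $-1$. Since $4\nmid z_j$, a power of it is a bireflection, a contradiction.

It remains to exclude a central element of order four when $\Gamma=S_4$. For $m=3$ it would have determinant $-1$. For $m=2$ its product with an element of order four of $Q_8$ would be a bireflection.

\step{3} {\em $m\ne2$.} If $m=2$, central elements act on $U_1$ and $U_2$ by inverse scalars, by Step 2. For junior $g$, the number $e(g)(a_1+a_2)$ is therefore an integer, and it is positive since $g$ is not a bireflection. So $a_1+a_2\ge\frac15$, and $a_1+a_2\ge\frac13$ if $\Gamma=A_4$. If $\Gamma=A_4$, an element of order four in $[G,G]$ has age two and $a_1+a_2=\frac12<\frac23$. Otherwise an element of order six in $[G,G]$ has age two and $a_1+a_2=\frac13<\frac25$. Both contradict Corollary \ref{add}(a).

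\vspace{2mm}
From now on $m\ge3$. If $m=3$, a central element of order three is scalar, since its determinant is one.

\step{4} {\em The case $\Gamma=A_4$.} Here $m=3$. At least two factors of $q$ have $e=3$, so (\ref{key}) gives $z\le6$. Thus $Z$ is scalar, and as in Step 1 the $U_j$ are isomorphic. If $z=2$, then $G=G_4$, which is excluded by Lemma \ref{two}. If $z=6$, we get the first exceptional pair.

\step{5} In the remaining cases $G=\widetilde\Gamma\times\Z/r$, where $\widetilde\Gamma$ acts on each $U_j$ as $\widetilde O$ or $\widetilde I$. Indeed, for $S_4$ we can choose $q$ of $2$-power order. Then $q^2=-1$, and we put $\widetilde\Gamma=\langle[G,G],q\rangle$.

{\em The number $r$ is not prime to $|\Gamma|$.} Otherwise no nontrivial element has eigenvalue $1$. Since $g^{e(g)}\in Z$, every junior element then has $a_1\ge1/5z$. There is an element with $e=3$ and $a_1=1/3z$. Its age exceeds $m/3\ge1$, so it has at least two junior factors. This contradicts Corollary \ref{add}(a).

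\step{6} {\em The case $\Gamma=S_4$.} Here $m=3$ and $3\mid r$. Some factor $g$ of $q$ has $e=4$. Its eigenvalues have order divisible by $8$, so $a_1\ge1/4z$. Now (\ref{key}) gives $\frac6{4z}+\frac14\le\frac3z$, whence $z=6$. The age of $g$ on each $U_j$ is a positive multiple of $\frac13$. So its exponents are $(\frac1{24},\frac7{24})$ on each $U_j$, and the $U_j$ are isomorphic. This is the second exceptional pair.

\step{7} {\em The case $\Gamma=A_5$.} Among the factors of $q$ there is one with $e=5$, or there are two with $e=3$. By (\ref{key}) the latter implies $z\le15$, and the former gives a junior element with
\begin{equation}\label{five}
e=5,\qquad 11a_j+b_j\le6/z.
\end{equation}
So $z\le30$, and $r\in\{3,5,9,15\}$ by Step 5.

If $3\mid r$, some element with $e=3$ has eigenvalue $1$. By (1) it has a junior factor with $e=3$, so $m=3$.

Let $5\mid r$. Then some vector of $U_1$ has a stabilizer of order five, generated by a junior element $s$. Replacing $s$ by a power, its nonzero exponents are $\frac15(1,1,1,1,1)$, $\frac15(1,1,3)$ or $\frac15(1,1,1,2)$. In the last case $s^3$ violates Corollary \ref{add}(b). Since $s$ is not scalar on any $U_j$, the first two cases give $m=5$ and $m=3$. The exponents of $s$ on $U_j$ determine $U_j$ as a module over $\widetilde I\times\Z/5$. So $V$ is $U^{\oplus5}$ or $U^{\oplus2}\oplus U^\sigma$ as a module over $\mu_{10}\widetilde I$. If $m=5$, then $r=5$, and we get the fourth exceptional pair. If $m=3$, then $r=15$ by Lemma \ref{two}, and we get the fifth.

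Let $r=9$. Up to order and a common factor, the only triple of units modulo $9$ with sum zero is $(1,1,7)$. So we may assume that every element has determinants of the form $\ep(x/9),\ep(x/9),\ep(7x/9)$ on the three summands. Apply (\ref{five}) with $j=3$. As $a_3\ge\frac1{90}$ and $b_3\ge a_3+\frac15$, we get $(a_3,b_3)=(\frac1{90},\frac{19}{90})$. So $7x\equiv2$ and $x\equiv8$ modulo $9$. The age of this junior element is then at least $\frac{16}9$, which is absurd.

Let $r=3$. Two summands are isomorphic, say $U_1\cong U_2$. Every junior element has age $\frac13$ on each summand. Take $g$ with exponents $(\frac1{15},\frac4{15})$ on $U_1$. By (2) applied to $\delta$, it is junior. So it has the same exponents on $U_3$, and $U_3\cong U_1$. This is the third exceptional pair.
\qed

\vspace{3mm}
{\bf Remark.}\;Consider the reflection group $G_8$ acting on $U^{\oplus4}$, and the group $\mu_{10}\widetilde I$ acting on $\C^4$ so that its generating reflections have exponents $\frac15(0,1;1,3)$. In both examples the group and all its parabolic subgroups are generated by junior elements, so the criterion of \cite{Y} holds at every point of the quotient. Step 1 excludes the first example by means of (3), and Step 3 excludes the second by means of (2).

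\section{Quotients which are smooth in codimension two}\label{6}

{\em Proof of Theorem \ref{classify}.} Call a parabolic subgroup $P$ exceptional if $(P,V_P)$ is. We first show that such a subgroup is normal. It contains an element $\zeta$ which acts on $V_P$ as a scalar of order $6$ or $10$. Two conjugates of $\zeta$ are unitary operators with at most two eigenvalues each, so they generate a group whose irreducible summands have dimension at most two. A finite subgroup of $PGL_2(\C)$ generated by two elements of order at least six is cyclic, so dimension two does not occur. Hence the conjugates of $\zeta$ commute, and $\zeta$ is central by Lemma \ref{blocks}(b). Thus $V_P$ is a sum of isotypic components of $G$, and $P$ is normal.

Let $Q$ be the subgroup generated by all exceptional parabolic subgroups. We prove by induction on $|G|$ that $[G,G]\subset Q$. We may assume $V^G=0$.

Let $v\neq0$ be a vector in an irreducible summand $W$. An exceptional parabolic subgroup of the stabilizer $G_v$ is normal in $G$ and fixes $v$, so it acts trivially on $W$. By induction, $G_v$ acts on $W$ through an abelian group. Proposition \ref{primitive} and Lemma \ref{imprimitive} now show that all irreducible summands are primitive of dimension at most two.

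If $Q=1$, all stabilizers of nonzero vectors are abelian by induction. As $G$ itself is not exceptional, it is abelian by Proposition \ref{minimal}.

Otherwise let $P_1,\dots,P_l$ be the exceptional parabolic subgroups, and put $V_i=V_{P_i}$ and $V_0=V^Q$. Suppose that $V_i$ and $V_j$ share an irreducible summand. Both groups act irreducibly on it, so $1\ne[P_i,P_j]\subset P_i\cap P_j$. A nontrivial normal subgroup of $P_i$ fixes no nonzero vector of $V_i$, because $P_i$ acts faithfully on each summand of $V_i$. Hence $V_i=V_j$ and $i=j$. This shows that $V=V_0\oplus\dots\oplus V_l$ and $Q=P_1\times\dots\times P_l$.

The group $G$ normalizes the binary polyhedral subgroup $\widetilde\Gamma_i\subset P_i$. By Schur's lemma, each element of $G$ acts on $V_i$ as an element of $\widetilde\Gamma_i$ (of $\widetilde O$, if $\widetilde\Gamma_i=\widetilde T$) times a scalar on each irreducible summand. So $[G,G]$ acts on $V_i$ through $\widetilde\Gamma_i$. It follows that $[G,G]\subset Q\times G_0$, where $G_0$ is the pointwise stabilizer of $V_1\oplus\dots\oplus V_l$.

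By induction $G_0$ is abelian, hence central. So the image of $G$ in $GL(V_0)$ is nilpotent, and $V_0$ has no primitive two-dimensional summand. Therefore $[G,G]$ acts trivially on $V_0$, and $[G,G]\subset Q$.
\qed

\section{Crepant resolutions for the exceptional pairs}\label{7}

Let $\PP(a,b)$ denote the weighted projective line, regarded as a stack. We use the following criterion \cite[Thm.~1.1]{ADI}. Suppose that a divisor in a smooth separated Deligne--Mumford stack is a $\PP(a,b)$-bundle over a smooth base, with normal bundle $\OO(-1)$ on the fibres. Then it is the exceptional divisor of a weighted blow-up of a smooth separated Deligne--Mumford stack along that base.

\vspace{3mm}
{\em Proof of Theorem \ref{exist}.} Write $V=U\otimes\C^m$ and $G=\mu_{2m}\widetilde\Gamma$, where $(m,\Gamma)$ is $(3,A_4)$, $(3,S_4)$, $(3,A_5)$ or $(5,A_5)$. All constructions below are $GL_m$-equivariant. On each model, $\Sigma$ denotes the strict transform of the locus of tensors of rank one. It will be a homogeneous bundle over $\PP^{m-1}$, whose fibre $S$ is the strict transform of $U/G$.

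\step{1} {\em A partial resolution.} Let $X_0$ be the quotient by $\Gamma$ of the total space of the canonical bundle of $\PP(V)$. It is crepant and projective over $V/G$. The surface $S$ contains the curve $C=\PP(U)/\Gamma$, with $C^2=-2m/|\Gamma|$. Nontrivial stabilizers in $\PP(V)$ occur only along the $GL_m$-orbits of the three branch points of $C$. At a branch point of order $e$, the variety $X_0$ has type
$$\tfrac1e(-m,\underbrace{1,\dots,1}_{m})\times\C^{m-1}.$$
Here $S$ is the plane of the first two coordinates, and $C$ is the second axis.

For each $e\ge m$ blow up with weights $\frac1e(e-m,1,\dots,1)$. This is crepant, and we call the result $X_1$. For $e=m$ the blow-up resolves the singularity and does not change $S$. For $e>m$ it lowers $C^2$ by $(e-m)/e$, and adds to $S$ a curve $F$ which meets $C$ transversally at a smooth point. For $e=4$ this resolves the singularity. For $(m,e)=(3,5)$ one singular point remains on $F$, and $F\cong\PP(1,2)$, $F^2=-\frac52$.

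Regard $X_1$ as a smooth stack. Its stacky locus consists of the orbits of the stacky points of $C$ and $F$. In the four cases $C^2$ equals
$$-\tfrac12,\qquad-\tfrac14-\tfrac14,\qquad-\tfrac1{10}-\tfrac25,\qquad-\tfrac16.$$
So $C\cong\PP(a,b)$ and $N_{C/S}=\OO(-1)$, where $(a,b)=(1,2)$ for $m=3$ and $(a,b)=(2,3)$ for $m=5$. In all cases $a+b=m$.

\step{2} {\em The flop.} The subgroup $GL_{m-1}$ fixes $S$ pointwise and acts on the normal spaces of $\Sigma$ by its standard representation. Hence $N_\Sigma|_S=L^{\oplus(m-1)}$ for a line bundle $L$, and $L^{m-1}=K_S$ by adjunction. Since $K_S|_C=\OO(1-a-b)$, we get $L|_C=\OO(-1)$.

Let $Y$ be the $GL_m$-orbit of $C$. It is a $C$-bundle over $\PP^{m-1}$. As $H^1(C,\OO)=0$, its normal bundle restricts to $\OO(-1)^{\oplus m}$ on $C$. Blow up $Y$. The exceptional divisor is a $\PP(a,b)$-bundle over a $\PP^{m-1}$-bundle $Y'$ over $\PP^{m-1}$, with normal bundle $\OO(-1)$ on the fibres. Contract it to $Y'$ by the criterion above. We obtain a smooth stack $X_2$ without stacky points on $Y'$. It is proper over the affine variety $V/G$ and isomorphic to $X_1$ in codimension one, hence crepant.

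Unless $(m,\Gamma)=(3,A_5)$, all stacky points lay on $Y$, and $X_2$ is a crepant resolution.

In $X_2$ the locus $\Sigma$ is again smooth, and its fibre is the weighted blow-down of $C$ in $S$. Indeed, the two weighted coordinates normal to $Y'$ restrict to functions on $S$ whose leading terms along $C$ are homogeneous coordinates of $\PP(a,b)$. So they are local coordinates on the blow-down. In the remaining case the curve $F\cong\PP(1,2)$ now has $F^2=-\frac52+2=-\frac12$. We repeat the flop with $F$ in place of $C$, and this removes the last stacky points.

\step{3} {\em Projectivity.} The coarse space of $X_1$ is projective over $V/G$. We show that each flop preserves this property. Let $D$ be the strict transform of the divisor of a $2\times2$ minor on $U\otimes\C^m$. In the local coordinates above, the strict transforms of the minors generate the ideal of $\Sigma$. This gives $N_\Sigma\cong T_{\PP^{m-1}}(-2)\otimes\OO(D)$, and in particular $\OO(D)|_S=L$. The curve to be flopped is the only complete curve in $S$ on which $D$ is negative. By the cone and contraction theorems \cite{KM}, applied to a small multiple of $D$, there is a projective contraction of a $D$-negative extremal ray. The curves in this ray lie in $\Sigma$.

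Under a Borel subgroup of $GL_m$, a complete curve in $\Sigma$ degenerates to a sum of curves in a fibre $S$ and of lines $l\subset\{p\}\times\PP^{m-1}$, where $p\in S$ is fixed by the scalars. Let $w$ be the sum of the weights of the scalars on $T_pS$. It equals $2m$ on $C$, $2m(e-1)/(e-m)$ at the other end of $F$, and $2m(a+b)$ at the point to which $C$ is contracted. Adjunction gives $(m-1)D\cdot l=w-2>0$. So the curves in the ray are exactly the curves which we flop.

The flopped space maps to the same contraction, and $D$ is positive on its nontrivial fibres $\PP^{m-1}$. Hence it is projective over $V/G$.
\qed

\vspace{3mm}
{\bf Remark.}\;The ten-dimensional example was suggested by the smooth compactification of $PGL_2(\C)/A_5$ due to Mukai and Umemura \cite{MU}. The Euler numbers of the four resolutions are $21$, $24$, $27$ and $45$. These are the numbers of conjugacy classes of the four groups, as the McKay correspondence requires.

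\end{document}
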